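\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[centering,bottom=43mm]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{asn}[theorem]{Assumption}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\prob}{\mathcal{P}}
\newcommand{\id}{\textup{id}}
\newcommand{\cpl}{\textup{Cpl}}
\newcommand{\cplbc}{\textup{Cpl}_{bc}}
\newcommand{\cplba}{\textup{Cpl}_{ba}}
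\newcommand{\weaklyto}{\rightharpoonup}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Denseness of biadapted Monge mappings via shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 28A33, 60B10}
\keywords{bicausal couplings, biadapted maps, Knothe--Rosenblatt map, shuffles of Min}

\begin{abstract}
Beiglb\"ock, Pammer and Schrott proved that a bicausal coupling between the laws of two discrete-time processes is a weak limit of couplings induced by biadapted bijections, provided that the successive conditional laws have no atoms. We give a short proof of their theorem in full generality: the state spaces are Polish, the maps are bijective everywhere, the approximation holds in Wasserstein distance under moment conditions, and it is measurable in a parameter. A biadapted change of coordinates turns both marginals into Lebesgue measure on a cube. There, an explicit exchange of finitely many boxes reproduces the masses which a given bicausal coupling assigns to a grid.
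\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We begin with the classical denseness theorem of optimal transport, since the point of this note is that one of its standard proofs also works for stochastic processes.

\subsection{Maps and plans in classical transport}

For probabilities $\mu,\nu$ on $\R^N$, let $\cpl(\mu,\nu)$ be the set of probabilities on $\R^N\times\R^N$ with marginals $\mu$ and $\nu$. Kantorovich's problem is to minimize a cost $\int c\,d\pi$ over this set. Monge's problem admits only the couplings $(\id,T)_\ast\mu$, where $T$ is a Borel map with $T_\ast\mu=\nu$. For measures which are \emph{continuous}, i.e.\ have no atoms, the two problems are linked by the following fact.

\begin{theorem}[cf.\ Gangbo \cite{Ga99} and Ambrosio \cite{Am03}]\label{thm:classical}
If $\mu,\nu\in\prob(\R^N)$ are continuous, then each $\pi\in\cpl(\mu,\nu)$ is a weak limit of couplings $(\id,T_n)_\ast\mu$ with Borel bijections $T_n$ that push $\mu$ to $\nu$.
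\end{theorem}

One way to see this is to identify both marginals with Lebesgue measure on the unit interval, and then to cut the interval into small pieces and rearrange them as $\pi$ prescribes. Such a rearrangement is called a \emph{shuffle}.

\subsection{Maps and plans between laws of stochastic processes}

Now regard $\mu$ and $\nu$ as laws of processes with $N$ time steps, and let $\F_t$ be the $\sigma$-algebra generated by the coordinates up to time $t$. Maps and couplings are then asked not to anticipate the future.

\begin{definition}\label{def:biadapted}
A Borel map $T=(T_1,\dots,T_N):\R^N\to\R^N$ is \emph{adapted} if each $T_t(x)$ is a function of $x_1,\dots,x_t$. An adapted bijection with adapted inverse is \emph{biadapted}. We put
\[
\cplba(\mu,\nu):=\{(\id,T)_\ast\mu \mid T \text{ biadapted},\ T_\ast\mu=\nu\}.
\]
\end{definition}

\begin{definition}\label{def:bicausal}
Disintegrate $\pi\in\cpl(\mu,\nu)$ as $d\pi(x,y)=d\mu(x)\,d\pi^x(y)$. We call $\pi$ \emph{causal} if, whenever $t<N$ and $B\in\F_t$, the function $x\mapsto\pi^x(B)$ agrees $\mu$-a.e.\ with an $\F_t$-measurable function. If $\pi$ is causal and remains so after exchanging $x$ and $y$, it is \emph{bicausal}, and we write $\pi\in\cplbc(\mu,\nu)$.
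\end{definition}

Our subject is the following counterpart of Theorem~\ref{thm:classical}.

\begin{theorem}[Beiglb\"ock, Pammer and Schrott {\cite[Theorem~1.4]{BePaSc22}}]\label{thm:intro}
For absolutely continuous $\mu,\nu\in\prob(\R^N)$, the weak closure of $\cplba(\mu,\nu)$ is $\cplbc(\mu,\nu)$. Hence a bounded continuous cost has the same infimum over the two sets.
\end{theorem}

\begin{remark}\label{rem:intro}
\begin{enumerate}[(i)]
\item The general form of the result is \cite[Theorem~3.11]{BePaSc22}. It allows Polish state spaces, asks only for continuous successive conditional laws, gives $\W_p$-denseness when $p$-th moments are finite, and provides approximations that are Borel in a parameter. We prove all of this in Theorem~\ref{thm:main}.

\item The approximating maps have the form
\[
T_n=\Psi\circ S_n\circ\Phi^{-1}.
\]
Here $\Phi$ and $\Psi$ are biadapted versions of the Knothe--Rosenblatt maps, which push Lebesgue measure on the unit cube to $\mu$ and $\nu$. They depend neither on $n$ nor on the coupling. The map $S_n$ shuffles one coordinate after another, and the shuffle used at time $t$ is chosen according to the grid cells visited before $t$. This works because, under a bicausal coupling of two sequences of independent variables, the next variable of either sequence is independent of the joint past.
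\end{enumerate}
\end{remark}

\subsection{Related literature}

The only earlier proof of Theorem~\ref{thm:main} that we know is the one in \cite{BePaSc22}.\footnote{Numbers refer to the revised arXiv version of \cite{BePaSc22}, with the corrected Section~3.3.} It first represents a bicausal coupling by a biadapted map between enlarged spaces, which carry an additional uniform variable at each time (Theorems~2.3 and~3.6 there). It then removes the additional variables by a simultaneous induction over two statements, in which the conditional laws are compared in adapted Wasserstein distance and almost optimal maps are chosen measurably (Proposition~3.10 and Theorem~3.11). Both parts rest on an isomorphism theorem for kernels (Theorem~A.3, refined in Proposition~A.11), which is derived from Mauldin's theorem on Borel parametrizations \cite{Ma79}.

Of these steps we keep only the basic isomorphism theorem for kernels, and we obtain it directly from the Schr\"oder--Bernstein construction. A related isomorphism theorem is due to Mauldin, Preiss and von Weizs\"acker \cite{MaPrWe83}, and the use of a Cantor set to absorb null sets is familiar from the case of a single measure \cite[Theorem~17.41]{Ke95}. The representation on enlarged spaces, which has an interest of its own, is neither used nor reproved here.

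The other ingredients are known as well. Shuffles come from the theory of copulas, see Mikusi\'nski, Sherwood and Taylor \cite{MiShTa92}. Triangular quantile maps go back to Knothe \cite{Kn57} and Rosenblatt \cite{Ro52}; for their role in adapted transport see \cite{BaBeLiZa17,BePaPo23}. The fact that weak convergence with fixed marginals survives Borel changes of coordinates belongs to the theory of stable convergence \cite{JaMe81}. Beiglb\"ock and Lacker \cite[Lemma~2.5 and Remark~2.8]{BeLa20} use it to reduce Theorem~\ref{thm:classical} to the unit interval, and their paper also proves the denseness of adapted maps among causal couplings.

Closest to our strategy is work in continuous time. \'Emery \cite[Proposition~2]{Em05} showed that pairs of Brownian motions with the same filtration are dense among jointly immersed pairs, and Cont and Lim \cite[Section~4.2]{CoLi24} start from this case of independent noise to treat more general laws on path space. What we add is that the same order of steps, with shuffles driven by the discretized past, gives the complete discrete-time theorem. For background on causal transport we refer to \cite{La18,BaBeLiZa17}.

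\subsection*{Organization of the paper}
Section~\ref{sec:static} contains three static tools. In Section~\ref{sec:dynamic} we apply them one time step after another and prove the theorem. The appendix states the textbook results that we quote and checks that disintegrations can be chosen measurably in a parameter.

\subsection*{Notation}
The letters $X,Y,Z$, with or without indices or primes, denote Polish spaces. The set $\prob(X)$ of Borel probabilities carries the topology of weak convergence, written $\weaklyto$. We let $I:=(0,1]$ and write $\lambda$ for Lebesgue measure on $I$. For two maps, $(\Phi\times\Psi)(x,y):=(\Phi(x),\Psi(y))$.

A \emph{kernel} from $Z$ to $X$ is a Borel map $z\mapsto\kappa^z$ from $Z$ to $\prob(X)$. A family of maps $H^z:X\to Y$, $z\in Z$, is called \emph{Borel} if $(z,x)\mapsto H^z(x)$ is Borel. A reader interested only in fixed marginals may take $Z$ to be a point throughout Section~\ref{sec:dynamic}.

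Given compatible metrics $d_X,d_Y$ and $p\in[1,\infty)$, we denote by $\W_p$ the $p$-Wasserstein distance on $X\times Y$ for the metric $(d_X^p+d_Y^p)^{1/p}$. The labels (F1)--(F5) refer to Appendix~\ref{app:facts}.

\section{The static case}\label{sec:static}

We show that a continuous measure can be turned into $\lambda$, that such a change of coordinates respects weak convergence of couplings, and that couplings of $\lambda$ with itself can be imitated by shuffles.

\subsection{Changing coordinates}

\begin{prop}\label{prop:iso}
Let $\kappa$ be a kernel from $Z$ to $X$ such that every $\kappa^z$ is continuous. Then there is a Borel family of bijections $H^z:I\to X$ with $H^z_\ast\lambda=\kappa^z$ for all $z\in Z$.
\end{prop}

\begin{proof}
A space which carries a continuous probability is uncountable, so by (F1) we may take $X=[0,1]$. Consider the distribution and quantile functions
\[
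F^z(x):=\kappa^z([0,x]),\qquad q^z(u):=\min\{x\in[0,1]\mid F^z(x)\ge u\},\quad u\in I.
\]
Since $q^z(u)\le x$ is equivalent to $u\le F^z(x)$, the family $q^z$ is Borel and $q^z_\ast\lambda=\kappa^z$. As $F^z$ is continuous and $F^z(0)=0$, we have $F^z(q^z(u))=u$, so $q^z$ is injective. It remains to make $q^z$ bijective by changing it on a null set.

Fix a Cantor set $C\subset I$ with $\lambda(C)=0$ and, by (F1), a Borel bijection $r:X\to C$. We apply the Schr\"oder--Bernstein construction to the Borel injections
\[
f:Z\times I\to Z\times X,\ \ (z,u)\mapsto(z,q^z(u)),\qquad
g:Z\times X\to Z\times I,\ \ (z,x)\mapsto(z,r(x)).
\]
The complement of the range of $g$ is $D_0:=Z\times(I\setminus C)$. Put
\[
D:=\bigcup_{k\ge0}(g\circ f)^k(D_0),\qquad
h:=\begin{cases} f&\text{on }D,\\ g^{-1}&\text{on }(Z\times I)\setminus D.\end{cases}
\]
By (F2), $D$ and $h$ are Borel. From $D=D_0\cup g(f(D))$ we get $g^{-1}(D)=f(D)$. Thus $h$ maps $D$ bijectively onto $g^{-1}(D)$, and the complement of $D$ bijectively onto the complement of $g^{-1}(D)$. Neither $f$ nor $g$ changes $z$, so $h(z,u)=(z,H^z(u))$ for a Borel family of bijections $H^z$. Finally, $D_0\subset D$ gives $H^z=q^z$ outside $C$, whence $H^z_\ast\lambda=\kappa^z$.
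\end{proof}

The maps $H^z$ are in general discontinuous. This does no harm as long as the marginals are fixed, cf.\ \cite[Lemma~2.5]{BeLa20}.

\begin{lemma}\label{lem:lusin}
Let $\mu\in\prob(X)$, $\nu\in\prob(Y)$, and let $\Phi:X\to X'$, $\Psi:Y\to Y'$ be Borel. Then $\pi\mapsto(\Phi\times\Psi)_\ast\pi$ is weakly continuous on $\cpl(\mu,\nu)$.
\end{lemma}

\begin{proof}
Let $c:X'\times Y'\to[-1,1]$ be continuous and $\epsilon>0$. Lusin's theorem (F3) provides closed sets $K\subset X$ and $L\subset Y$ with $\mu(K),\nu(L)\ge1-\epsilon$ such that $\Phi|_K$ and $\Psi|_L$ are continuous. By Tietze's theorem, some continuous $\tilde c:X\times Y\to[-1,1]$ agrees with $c\circ(\Phi\times\Psi)$ on $K\times L$. Every $\pi\in\cpl(\mu,\nu)$ satisfies $\pi(K\times L)\ge1-2\epsilon$, and so
\[
\Big|\int c\circ(\Phi\times\Psi)\,d\pi-\int\tilde c\,d\pi\Big|\le4\epsilon .
\]
Hence $\pi\mapsto\int c\circ(\Phi\times\Psi)\,d\pi$ is a uniform limit of continuous functions on $\cpl(\mu,\nu)$.
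\end{proof}

\subsection{Shuffles of the unit interval}

Fix $n\in\N$ and let $I_i:=(\frac{i-1}n,\frac in]$ for $i=1,\dots,n$. Let $\M_n$ be the set of nonnegative $n\times n$ matrices whose row and column sums all equal $1/n$.

\begin{lemma}[cf.\ \cite{MiShTa92}]\label{lem:shuffle}
There is a Borel family of $\lambda$-preserving bijections $\sigma^m:I\to I$, $m\in\M_n$, such that
\[
\lambda\{u\in I_i\mid \sigma^m(u)\in I_j\}=m_{ij}\qquad\text{for all } i,j.
\]
\end{lemma}

\begin{proof}
Set $a_{ij}:=\frac{i-1}n+\sum_{k<j}m_{ik}$ and $b_{ij}:=\frac{j-1}n+\sum_{k<i}m_{kj}$. For fixed $i$ the (possibly empty) intervals $A_{ij}:=(a_{ij},a_{ij}+m_{ij}]$ partition $I_i$. For fixed $j$ the intervals $B_{ij}:=(b_{ij},b_{ij}+m_{ij}]$ partition $I_j$. Let $\sigma^m$ translate each $A_{ij}$ onto $B_{ij}$, that is, $\sigma^m(u):=u-a_{ij}+b_{ij}$ for $u\in A_{ij}$. This is a $\lambda$-preserving bijection, the formula is Borel in $(m,u)$, and the set in the claim is $A_{ij}$.
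\end{proof}

\section{The time dependent case}\label{sec:dynamic}

From now on $X=X_1\times\dots\times X_N$ and $Y=Y_1\times\dots\times Y_N$. We abbreviate $x_{1:t}:=(x_1,\dots,x_t)$, and use $X_{1:t}$ and $T_{1:t}$ in the same way; $X_{1:0}$ is a single point. The $\sigma$-algebra generated by $x_{1:t}$ is $\F^X_t$. Definitions~\ref{def:biadapted} and~\ref{def:bicausal} carry over to these spaces without change.

The law of $x_{1:t}$ under $\mu\in\prob(X)$ is denoted by $\mu_{1:t}$. A \emph{successive disintegration} of $\mu$ consists of kernels $x_{1:t-1}\mapsto\mu^{x_{1:t-1}}$ from $X_{1:t-1}$ to $X_t$ such that
\[
d\mu_{1:t}(x_{1:t})=d\mu_{1:t-1}(x_{1:t-1})\,d\mu^{x_{1:t-1}}(x_t),\qquad t=1,\dots,N.
\]
For $t=1$ the kernel is just the first marginal of $\mu$.

\subsection{Elementary properties of biadapted maps and bicausal couplings}

The two lemmas of this subsection are routine, cf.\ \cite[Section~3.1]{BePaSc22}. We include their proofs.

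\begin{lemma}\label{lem:triangular}
For $t=1,\dots,N$ let $\phi_t^{x_{1:t-1},y_{1:t-1}}:X_t\to Y_t$ be a Borel family of bijections. Then the recursion
\begin{equation}\label{eq:recursion}
y_t=\phi_t^{x_{1:t-1},y_{1:t-1}}(x_t),\qquad t=1,\dots,N,
\end{equation}
defines a biadapted map $T:x\mapsto y$. If each $\phi_t^{x_{1:t-1},y_{1:t-1}}$ pushes $\mu^{x_{1:t-1}}$ to $\nu^{y_{1:t-1}}$, for given successive disintegrations of $\mu$ and $\nu$, then $T_\ast\mu=\nu$. If the families $\phi_t$ are jointly Borel in a further parameter $z$, then $T^z$ and $(T^z)^{-1}$ are Borel families.
\end{lemma}

\begin{proof}
As a composition of Borel maps, $T$ is Borel (jointly in $z$), and it is adapted. Given $y$, the equations \eqref{eq:recursion} can be solved uniquely for $x_1,x_2,\dots$ in turn, and finding $x_t$ requires only $y_{1:t}$. So $T$ is bijective and the $t$-th component of $T^{-1}$ depends only on $y_{1:t}$. The inverse is Borel (jointly in $z$) by (F2), applied to $(z,x)\mapsto(z,T^z(x))$.

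If $T_{1:t-1}$ pushes $\mu_{1:t-1}$ to $\nu_{1:t-1}$, then for bounded Borel $f$ on $Y_{1:t}$
\[
\int f\circ T_{1:t}\,d\mu_{1:t}
=\iint f\big(T_{1:t-1}(x_{1:t-1}),y_t\big)\,d\nu^{T_{1:t-1}(x_{1:t-1})}(y_t)\,d\mu_{1:t-1}(x_{1:t-1})
=\int f\,d\nu_{1:t}.
\]
Induction on $t$ gives $T_\ast\mu=\nu$.
\end{proof}

\begin{lemma}\label{lem:bicausal}
Let $\mu\in\prob(X)$ and $\nu\in\prob(Y)$.
\begin{enumerate}[(a)]
\item $\cplba(\mu,\nu)\subset\cplbc(\mu,\nu)$.
\item If $\Phi:X\to X'$ and $\Psi:Y\to Y'$ are biadapted and $\pi\in\cplbc(\mu,\nu)$, then $(\Phi\times\Psi)_\ast\pi\in\cplbc(\Phi_\ast\mu,\Psi_\ast\nu)$.
\item $\cplbc(\mu,\nu)$ is weakly closed.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it is enough to check causality from $x$ to $y$.

(a) If $\pi=(\id,T)_\ast\mu$ and $B\in\F_t^Y$, then $\pi^x(B)=\one_B(T(x))$, which is $\F^X_t$-measurable.

(b) The image $\pi'$ of $\pi$ has the disintegration $(\pi')^{x'}(B)=\pi^{\Phi^{-1}(x')}(\Psi^{-1}(B))$. For $B\in\F_t^{Y'}$ we have $\Psi^{-1}(B)\in\F_t^Y$. As $\pi$ is causal and $\Phi^{-1}$ is adapted, the right-hand side is $\Phi_\ast\mu$-a.e.\ equal to an $\F_t^{X'}$-measurable function.

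(c) We argue as in \cite[Proposition~3.2]{JiLi26}. A bounded Borel function on $X$ is $\mu$-a.e.\ equal to an $\F_t^X$-measurable one if and only if it is orthogonal in $L^2(\mu)$ to $f_t:=f-\E_\mu[f\mid\F_t^X]$ for all bounded Borel $f$. Thus $\pi\in\cpl(\mu,\nu)$ is causal if and only if
\[
\int f_t(x)\one_B(y)\,d\pi(x,y)=0\qquad\text{for all } t<N,\ B\in\F_t^Y \text{ and bounded Borel } f.
\]
Choose bounded Borel versions of the $f_t$. By Lemma~\ref{lem:lusin} for the maps $f_t$ and $\one_B$, each of these integrals is continuous on the closed set $\cpl(\mu,\nu)$.
\end{proof}

\subsection{Time dependent version of the shuffles}

We now treat the case where both marginals equal $\lambda^N$. Points of $I^N\times I^N$ are written $(u,v)$. An \emph{$n$-cell} is a product of $2N$ intervals taken from $I_1,\dots,I_n$.

\begin{prop}\label{prop:uniform}
Let $\gamma\in\cplbc(\lambda^N,\lambda^N)$. For each $n\in\N$ there is a biadapted, $\lambda^N$-preserving map $S_n:I^N\to I^N$ such that $\gamma_n:=(\id,S_n)_\ast\lambda^N$ and $\gamma$ give the same mass to every $n$-cell. In particular $\gamma_n\weaklyto\gamma$.

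If $z\mapsto\gamma^z$ is a kernel with values in $\cplbc(\lambda^N,\lambda^N)$, the maps $S_n^z$ can be chosen to form a Borel family.
\end{prop}

\begin{proof}
A \emph{history} of length $t\in\{0,\dots,N\}$ is a sequence $w=((i_1,j_1),\dots,(i_t,j_t))$ of pairs from $\{1,\dots,n\}^2$. We write $w(i,j)$ for $w$ extended by the pair $(i,j)$, and set
\[
E_w:=\{(u,v)\mid u_s\in I_{i_s}\text{ and }v_s\in I_{j_s}\text{ for all }s\le t\}.
\]
The empty history gives the whole space, and the histories of length $N$ give the $n$-cells.

\emph{The transition matrices.} Let $w$ have length $t<N$ and write $E_w=A\times B$ with $A,B\in\F_t$. By causality (trivially if $t=0$), $\one_A(u)\gamma^u(B)$ is a.e.\ equal to a function of $u_{1:t}$. Under $\lambda^N$ it is therefore independent of $u_{t+1}$, so that
\begin{equation}\label{eq:rows}
\sum_j\gamma(E_{w(i,j)})=\int\one_A(u)\,\gamma^u(B)\,\one_{I_i}(u_{t+1})\,d\lambda^N(u)=\frac1n\,\gamma(E_w).
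\end{equation}
Causality in the other direction gives $\sum_i\gamma(E_{w(i,j)})=\frac1n\gamma(E_w)$. Define $m^w_{ij}:=\gamma(E_{w(i,j)})/\gamma(E_w)$ if $\gamma(E_w)>0$, and $m^w_{ij}:=n^{-2}$ otherwise. In both cases $m^w\in\M_n$ and
\begin{equation}\label{eq:masses}
\gamma(E_{w(i,j)})=m^w_{ij}\,\gamma(E_w).
\end{equation}

\emph{The map.} Define $v=S_n(u)$ recursively by
\[
v_{t+1}:=\sigma^{m^w}(u_{t+1}),\qquad\text{where } w=\big((\lceil nu_s\rceil,\lceil nv_s\rceil)\big)_{s\le t},\qquad t=0,\dots,N-1.
\]
By Lemmas~\ref{lem:shuffle} and~\ref{lem:triangular}, $S_n$ is biadapted and preserves $\lambda^N$. If $\gamma$ depends on $z$, the finitely many matrices $m^w$ are Borel functions of $z$, and the same lemmas show that $S_n^z$ is a Borel family.

\emph{The masses.} Let $w$ have length $t<N$. The point $(u,S_n(u))$ lies in $E_{w(i,j)}$ precisely if
\[
(u,S_n(u))\in E_w\qquad\text{and}\qquad u_{t+1}\in I_i,\ \ \sigma^{m^w}(u_{t+1})\in I_j.
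\]
The first condition involves only $u_{1:t}$. The second involves only $u_{t+1}$ and has probability $m^w_{ij}$. Hence $\gamma_n$ also satisfies the recursion \eqref{eq:masses}, and so $\gamma_n(E_w)=\gamma(E_w)$ for all $w$.

Finally, the $n$-cells have diameter $1/n$ in the maximum norm. Thus $|\int c\,d\gamma_n-\int c\,d\gamma|\le1/n$ for every $1$-Lipschitz function $c$, which implies $\gamma_n\weaklyto\gamma$.
\end{proof}

\subsection{Denseness for general marginals}

The hypothesis on the marginals is that of \cite[Assumption~3.7]{BePaSc22}.

\begin{asn}\label{asn}
The measure $\mu\in\prob(X)$ admits a successive disintegration in which all the measures $\mu^{x_{1:t-1}}$, $t=1,\dots,N$, are continuous.
\end{asn}

\begin{remark}\label{rem:ac}
This holds if $\mu\in\prob(\R^N)$ has a Borel density $\rho_N$. Indeed, put $\rho_{t-1}:=\int\rho_t\,dx_t$. Let $\mu^{x_{1:t-1}}$ have the density $\rho_t(x_{1:t-1},\cdot)/\rho_{t-1}(x_{1:t-1})$ where the denominator is positive and finite, and let it be standard Gaussian on the remaining $\mu_{1:t-1}$-null set. So the next theorem contains Theorem~\ref{thm:intro}.
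\end{remark}

\begin{theorem}[{\cite[Theorem~3.11]{BePaSc22}}]\label{thm:main}
Suppose that Assumption~\ref{asn} holds for $\mu\in\prob(X)$ and $\nu\in\prob(Y)$.
\begin{enumerate}[(i)]
\item The weak closure of $\cplba(\mu,\nu)$ is $\cplbc(\mu,\nu)$.\footnote{In \cite{BePaSc22} the statement is written for the set of bicausal couplings induced by Borel bijections. That set lies between $\cplba(\mu,\nu)$ and $\cplbc(\mu,\nu)$, so it has the same closure.}
\item If $\mu$ and $\nu$ have finite $p$-th moments for some $p\in[1,\infty)$ and compatible metrics $d_X,d_Y$, the same is true of the $\W_p$-closure.
\end{enumerate}
More generally, let $\pi$ be a kernel from $Z$ to $X\times Y$ such that every $\pi^z$ is bicausal and has marginals $\mu^z,\nu^z$ satisfying Assumption~\ref{asn}.
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item There are Borel families of biadapted maps $T_n^z:X\to Y$, $n\in\N$, such that for every $z\in Z$ we have $(T^z_n)_\ast\mu^z=\nu^z$ and $(\id,T_n^z)_\ast\mu^z\weaklyto\pi^z$.
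\end{enumerate}
\end{theorem}

\begin{proof}
We start with (iii). Choose successive disintegrations $\mu^{z,x_{1:t-1}}$ of the $\mu^z$ which consist of continuous measures and are Borel in $(z,x_{1:t-1})$. If $Z$ is a point, this is Assumption~\ref{asn}; in general see Lemma~\ref{lem:disint}. Proposition~\ref{prop:iso}, with parameter space $Z\times X_{1:t-1}$, gives a Borel family of bijections $H_t^{z,x_{1:t-1}}:I\to X_t$ which push $\lambda$ to $\mu^{z,x_{1:t-1}}$. By Lemma~\ref{lem:triangular}, the recursion
\[
x_t=H_t^{z,x_{1:t-1}}(u_t),\qquad t=1,\dots,N,
\]
defines biadapted maps $\Phi^z:I^N\to X$ with $\Phi^z_\ast\lambda^N=\mu^z$, and both $\Phi^z$ and $(\Phi^z)^{-1}$ are Borel families. In the same way we obtain $\Psi^z:I^N\to Y$ with $\Psi^z_\ast\lambda^N=\nu^z$.

Now
\[
\gamma^z:=\big((\Phi^z)^{-1}\times(\Psi^z)^{-1}\big)_\ast\pi^z
\]
is a kernel by (F4), and $\gamma^z\in\cplbc(\lambda^N,\lambda^N)$ by Lemma~\ref{lem:bicausal}(b). Take $S_n^z$ from Proposition~\ref{prop:uniform} and set
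\[
T_n^z:=\Psi^z\circ S_n^z\circ(\Phi^z)^{-1}.
\]
This is a Borel family of biadapted maps which push $\mu^z$ to $\nu^z$. For each $z$, the couplings $(\id,S_n^z)_\ast\lambda^N$ converge to $\gamma^z$ within $\cpl(\lambda^N,\lambda^N)$. Lemma~\ref{lem:lusin} therefore yields
\[
(\id,T_n^z)_\ast\mu^z=(\Phi^z\times\Psi^z)_\ast(\id,S_n^z)_\ast\lambda^N\ \weaklyto\ (\Phi^z\times\Psi^z)_\ast\gamma^z=\pi^z .
\]

Taking $Z$ to be a point, we see that $\cplbc(\mu,\nu)$ is contained in the closure of $\cplba(\mu,\nu)$. The reverse inclusion follows from Lemma~\ref{lem:bicausal}(a) and (c). This proves (i).

For (ii), the $p$-th moment $\int\big(d_X(x,x_0)^p+d_Y(y,y_0)^p\big)\,d\pi(x,y)$ has the same finite value for all $\pi\in\cpl(\mu,\nu)$. By (F5), weak convergence and $\W_p$-convergence thus coincide on this set.
\end{proof}

\subsection{Discussion}

Each of the two hypotheses enters the approximation at a single place. Assumption~\ref{asn} makes the quantile functions in Proposition~\ref{prop:iso} injective; it cannot be replaced by continuity of $\mu$ and $\nu$ alone, see \cite[Example~3.12]{BePaSc22}. Bicausality gives the row and column sums of $m^w$.

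It matters that we change coordinates before we discretize. For general marginals, the cell containing $y_{1:t}$ may reveal where $x_{1:t}$ sits inside its own cell, and thereby affect the conditional law of $x_{t+1}$. For $\lambda^N$ the conditional law does not depend on the past at all. This is why \eqref{eq:rows} is an exact identity and no errors have to be carried from one time step to the next.

We close with the consequences for transport problems, which are also drawn in \cite{BePaSc22}.

\begin{cor}
Let $\mu\in\prob(X)$ and $\nu\in\prob(Y)$ satisfy Assumption~\ref{asn}. Then
\[
\inf_{\pi\in\cplbc(\mu,\nu)}\int c\,d\pi=\inf\Big\{\int c(x,T(x))\,d\mu(x)\;\Big|\;T\text{ biadapted},\ T_\ast\mu=\nu\Big\}
\]
for every bounded continuous $c$. If $X=Y$ and both measures have finite $p$-th moments for a compatible metric $d$, the identity also holds for $c=d^p$. In that case its left-hand side is by definition $\AW_p(\mu,\nu)^p$, the $p$-th power of the adapted Wasserstein distance.
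\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:main}(i). The second follows from (ii): the function $d$ is Lipschitz on $X\times X$, so $\pi\mapsto\|d\|_{L^p(\pi)}$ is $\W_p$-continuous by Minkowski's inequality.
\end{proof}

\appendix

\section{Appendix}

\subsection{Preliminaries from measure theory and descriptive set theory}\label{app:facts}

Besides Tietze's extension theorem and basic measure theory, we have used the following textbook results.

\begin{enumerate}[(F1)]
\item Between any two uncountable Polish spaces there is a bijection which is Borel in both directions \cite[Theorems~13.6 and~15.6]{Ke95}.

\item An injective Borel map between Polish spaces sends Borel sets to Borel sets. In particular, its inverse is Borel on its range \cite[Corollary~15.2]{Ke95}.

\item If $\Phi:X\to X'$ is Borel, $\mu\in\prob(X)$ and $\epsilon>0$, then $\Phi|_K$ is continuous for some closed $K$ with $\mu(K)\ge1-\epsilon$ \cite[Theorem~17.12]{Ke95}.

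\item A map $z\mapsto\kappa^z\in\prob(X)$ is a kernel if and only if $z\mapsto\kappa^z(A)$ is Borel for all Borel $A$. In that case $z\mapsto\int f(z,x)\,d\kappa^z(x)$ is Borel for every bounded Borel $f$ \cite[Section~17.E]{Ke95}. If $\kappa$ is a kernel from $Z$ to $X\times Y$, there is a kernel $(z,x)\mapsto\kappa^{z,x}$ from $Z\times X$ to $Y$ which, for every $z$, disintegrates $\kappa^z$ over its first marginal \cite[Corollary~7.27.1]{BeSh78}.

\item For probabilities with finite $p$-th moments, $\W_p$-convergence is equivalent to weak convergence together with convergence of the $p$-th moments \cite[Theorem~7.12]{Vi03}. (For an incomplete metric, apply this in the completion.)
\end{enumerate}

\subsection{Disintegrations depending on a parameter}

The following lemma is needed only for part (iii) of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:disint}
Let $\mu$ be a kernel from $Z$ to $X=X_{1:N}$ such that every $\mu^z$ satisfies Assumption~\ref{asn}. Then there are kernels $(z,x_{1:t-1})\mapsto\mu^{z,x_{1:t-1}}\in\prob(X_t)$, $t=1,\dots,N$, which take only continuous measures as values and form a successive disintegration of $\mu^z$ for every $z$.
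\end{lemma}

\begin{proof}
Applying (F4) to $z\mapsto\mu^z_{1:t}$ gives kernels with all the required properties, except that some of their values may have atoms. A probability $\kappa$ on $X_t$ has an atom if and only if $\iint\one_{\{a=b\}}\,d\kappa(a)\,d\kappa(b)>0$. So, by (F4), the set $G_t$ of all $(z,x_{1:t-1})$ for which $\mu^{z,x_{1:t-1}}$ has an atom is Borel. For fixed $z$, the section of $G_t$ is $\mu^z_{1:t-1}$-null, because disintegrations are a.e.\ unique and $\mu^z$ satisfies Assumption~\ref{asn}. It remains to replace the kernel on $G_t$ by one fixed continuous probability on $X_t$; such a probability exists by the same assumption.
\end{proof}

\end{document}
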